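\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On $L^p$ norms of semigroup maximal operators:\\ a proof by self-improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel showed that a local
compactness condition forces the maximal operator of a symmetric
sub-Markovian semigroup on a nonatomic space to have $L^p$ norm exactly
$p'=p/(p-1)$. We give a short elementary proof of their theorem in full
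generality. The lower bound comes from perturbing a test function once: if
the norm were less than $p'$, the best constant in an auxiliary inequality
could be improved. No martingale is constructed and no previously known sharp
constant is used. The classical upper bound is included with a complete proof.
\end{abstract}

\section{Introduction}

To find the norm of a maximal operator one usually proves an inequality and
then builds functions that nearly attain it. The model case is Doob's
inequality \cite{Doob}, which bounds the martingale maximal function on $L^p$,
$1<p<\infty$, with the optimal constant $p'=p/(p-1)$. The same constant bounds
the maximal operator
\[
 T^*f=\esssup_{t>0}T_t|f|
\]
of a symmetric sub-Markovian semigroup, but for a given semigroup it need not
be optimal, as $T_t=\mathrm{Id}$ shows. Ciccone, Hormozi, Madrid, Niksi\'nski
and Wr\'obel found a mild condition under which it is. The aim of this note is
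to prove their result without building near-extremizers.

\begin{theorem}[{\cite[Theorem~1.1]{CHMNW}}]\label{thm:main}
Suppose that $(X,\mathcal F,\mu)$ is $\sigma$-finite and nonatomic, and that
$(T_t)_{t\ge0}$ is a strongly continuous positive symmetric sub-Markovian
semigroup on it. Assume that there are $t_0>0$ and $E\in\mathcal F$ with
$\mu(E)>0$ for which $f\mapsto T_{t_0}(\one_Ef)$ is a compact operator on
$L^2(\mu)$. Then, for every $1<p<\infty$,
\[
 \|T^*\|_{L^p(\mu)\to L^p(\mu)}=p'.
\]
\end{theorem}

Here is the idea. Let $C$ be the norm of $T^*$, and let $K$ be the largest
constant such that
\[
 \int_{E\setminus A}(T^*f)^p\dd\mu+K\int_Af^p\dd\mu\le C^p\int_Ef^p\dd\mu
\]
for all $A\subseteq E$ and all bounded $f\ge0$ supported in $E$. Make $f$
oscillate rapidly on $A$. By compactness, the semigroup does not see the
oscillation at any fixed positive time. In the limit we recover the same
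inequality with $K+\delta(1-C^pb^p)$ in place of $K$, where $\delta>0$ and $b$
is as close to $1/p'$ as we please. Since $K$ is maximal, $Cb\ge1$.

The argument uses so little about the semigroup that it also covers arbitrary
approximate identities, along arbitrarily sparse sequences of scales.

\begin{corollary}\label{cor:convolution}
Let $d\ge1$, let $\varphi\in L^1(\R^d)$ have integral $1$, and put
$\varphi_t(x)=t^{-d}\varphi(x/t)$. For every sequence $t_j\downarrow0$ and
every $1<p<\infty$, the operator $f\mapsto\sup_j|\varphi_{t_j}*f|$ has norm at
least $p'$ (possibly infinite) on $L^p(\R^d)$.
\end{corollary}

\subsection{Historical background}

The bound $\|T^*\|_{p\to p}\le p'$ goes back to Rota \cite{Rota} and Stein
\cite[Chapter~IV]{Stein}. It is obtained by representing the even powers of a
symmetric Markov operator through a martingale on a path space and applying
Doob's inequality. The sub-Markovian case rests on a theorem of Starr
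\cite{Starr}. The proof in Section~\ref{sec:stein} carries out the Rota--Doob
argument on $X$ itself. It combines Burkholder's function $y^p-p'xy^{p-1}$ for
Doob's inequality (see \cite{Burkholder}, and \cite{ABPST} for the pathwise
form) with the recursion for Snell's envelope \cite{Snell}. We claim no
priority for this half of the theorem.

For lower bounds, the closest works are \cite{Madrid} and \cite{CHMNW}. Madrid
\cite{Madrid} showed that the centered Hardy--Littlewood maximal operator on
$\R$ has norm $p'$ by realizing a stopped martingale through centered
averages. The proof of Theorem~\ref{thm:main} in \cite{CHMNW} selects $N$
Rademacher functions and $N+1$ times by an interlaced induction. It then uses
Walsh expansions to show that the semigroup at these times approximates the
dyadic conditional expectations, and concludes from the sharpness of the
dyadic Doob inequality, quoted from Melas \cite{Melas}. Our proof of the lower
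bound needs none of these three steps. In return, it yields only the norm, and
not the approximation of conditional expectations.

We keep two ingredients from those papers. The use of compactness to suppress
a weakly null sequence of independent functions comes from
\cite[Section~3]{CHMNW}. The numbers $a$ and $b$ in \eqref{eq:ab} are the
multipliers of the stopped martingale in \cite[Section~4]{Madrid} and
\cite[Appendix~A]{CHMNW}. Moreover, bounding a constant from below by testing
an abstractly defined extremal quantity on one splitting is a familiar device
in Burkholder's method; see \cite{Burkholder,Osekowski} and, for Doob's
inequality, \cite[Section~4.1]{BN}. What we add is the auxiliary inequality
with a free set $A$, which lets this device act directly on $T^*$.

\section{Preliminaries}

\subsection{Stein's maximal inequality}\label{sec:stein}

Fix $1<p<\infty$. All sets and functions are measurable, and relations between
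functions hold almost everywhere. The assumptions on the semigroup mean the
following. The operators $T_t$ are positive linear contractions of every
$L^q(\mu)$, $1\le q\le\infty$, defined consistently in $q$; in particular
$T_t\one\le\one$. They satisfy $T_0=\mathrm{Id}$ and $T_sT_t=T_{s+t}$, and on
$L^2(\mu)$ they are self-adjoint and strongly continuous in $t$. By density,
$\int(T_tf)g\dd\mu=\int f\,T_tg\dd\mu$ for $f\in L^p(\mu)$ and
$g\in L^{p'}(\mu)$.

The essential supremum $T^*f$ is the least function that dominates $T_t|f|$
for each $t>0$. We approximate it by the finite maxima
\[
 M_kf=\max_{1\le n\le4^k}T_{n2^{-k}}f,\qquad k\ge1.
\]
If $0\le f\in L^2(\mu)$, then by strong continuity each $T_tf$, including
$T_0f=f$, is an almost everywhere limit of functions $T_sf$ with $s>0$ a
dyadic rational. Therefore
\begin{equation}\label{eq:monotone}
 M_kf\uparrow T^*f\qquad\text{and}\qquad T^*f\ge f.
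\end{equation}

The next result needs neither compactness nor the absence of atoms. A reader
who knows it may go on to Section~\ref{sec:sets}.

\begin{theorem}[Rota, Starr, Stein]\label{thm:stein}
Every $f\in L^p(\mu)$ satisfies $\|T^*f\|_p\le p'\|f\|_p$.
\end{theorem}

\begin{proof}
Let $P=T_s$ with $s>0$. We have Jensen's inequality
\begin{equation}\label{eq:jensen}
 P(w^\alpha)\le(Pw)^\alpha\qquad(0\le w\in L^1(\mu),\ 0<\alpha<1).
\end{equation}
To see this, apply $P$ to
$w^\alpha\le\alpha\lambda^{\alpha-1}w+(1-\alpha)\lambda^\alpha$, use
$P\one\le\one$, and take the infimum over rational $\lambda>0$.

We claim that for every $N\ge0$ and every $0\le f\in L^p(\mu)$ there is
$h\in L^p(\mu)$ with
\begin{equation}\label{eq:majorant}
 h\ge\max_{0\le n\le N}P^{2n}f,
 \qquad
 \int h^p\dd\mu\le p'\int fh^{p-1}\dd\mu.
\end{equation}
For $N=0$ take $h=f$. Assume the claim for $N$, let $g$ be the function that
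it provides for $Pf$, and put
\[
 u=\bigl(P(g^p)\bigr)^{1/p},\qquad h=\max\{f,u\}.
\]
By \eqref{eq:jensen}, $Pg\le u$ and $P(g^{p-1})\le u^{p-1}$. The first
inequality gives $u\ge P^{2n+2}f$ for $0\le n\le N$, so $h\ge P^{2n}f$ for
$0\le n\le N+1$. The second gives
\[
 \int u^p\dd\mu\le\int g^p\dd\mu
 \le p'\int(Pf)g^{p-1}\dd\mu
 =p'\int fP(g^{p-1})\dd\mu
 \le p'\int fu^{p-1}\dd\mu.
\]
The function $y\mapsto y^p-p'xy^{p-1}$ has derivative $py^{p-2}(y-x)$, so it
decreases on $[0,x]$. Hence $h^p-p'fh^{p-1}\le u^p-p'fu^{p-1}$, and
integration proves the claim for $N+1$.

By H\"older's inequality, \eqref{eq:majorant} implies
$\|h\|_p\le p'\|f\|_p$. Taking $s=2^{-k-1}$ and $N=4^k$ we get
$\|M_kf\|_p\le p'\|f\|_p$, and \eqref{eq:monotone} gives the theorem for
nonnegative $f\in L^p(\mu)\cap L^2(\mu)$. For general $f$, choose such
functions $f_j\uparrow|f|$. Then $T_tf_j\uparrow T_t|f|$ for each $t$, so
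$T^*f_j\uparrow T^*f$, and monotone convergence applies.
\end{proof}

\subsection{Oscillating sets}\label{sec:sets}

The absence of atoms enters only through the following standard fact.

\begin{lemma}\label{lem:sets}
Let $\mu$ be nonatomic, $0<\mu(E)<\infty$, and $0<\delta<1$. There are sets
$B_m\subseteq E$ such that
\begin{equation}\label{eq:sets}
 \lim_{m\to\infty}\int_{B_m}g\dd\mu=\delta\int_Eg\dd\mu
 \qquad\text{for every }g\in L^2(E).
\end{equation}
\end{lemma}

\begin{proof}
By Sierpi\'nski's theorem \cite{Sierpinski}, a set of finite nonatomic measure
has subsets of every smaller measure. So we can let $B_m$ occupy the fraction
$\delta$ of each cell of the partition of $E$ generated by
$B_1,\dots,B_{m-1}$. The functions $\one_{B_m}-\delta\one_E$ are then
orthogonal and have equal norms. By Bessel's inequality they tend weakly to
zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

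Let $C=\|T^*\|_{L^p(\mu)\to L^p(\mu)}$. Theorem~\ref{thm:stein} gives
$C\le p'$, and we now show that $C\ge p'$. The compactness assumption passes
to subsets of $E$, so we may suppose that $0<\mu(E)<\infty$. Call $f$ a
\emph{test function} if it is bounded, nonnegative, and zero outside $E$.

\medskip\noindent\emph{Step 1: compactness.}
If uniformly bounded test functions $f_m$ converge weakly in $L^2(\mu)$ to a
test function $f$, then for each $k$
\begin{equation}\label{eq:continuity}
 (M_kf_m)^p\longrightarrow(M_kf)^p\quad\text{in }L^1(E).
\end{equation}
Indeed, let $v_m=f_m-f$. Compactness gives $\|T_tv_m\|_2\to0$ for $t=t_0$.
This property passes from $t$ to $t/2$, because
$\|T_{t/2}v_m\|_2^2=\langle T_tv_m,v_m\rangle$, and from $t$ to all later
times by contractivity. It therefore holds for every $t>0$, and so
$M_kf_m\to M_kf$ in $L^2(\mu)$. These functions are uniformly bounded and
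$\mu(E)<\infty$, whence \eqref{eq:continuity}.

\medskip\noindent\emph{Step 2: self-improvement.}
Let $K$ be the largest real number such that
\begin{equation}\label{eq:K}
 \int_{E\setminus A}(T^*f)^p\dd\mu+K\int_Af^p\dd\mu\le C^p\int_Ef^p\dd\mu
\end{equation}
for all test functions $f$ and all $A\subseteq E$. It exists because the set
of admissible numbers is closed, contains $0$, and is bounded above by $C^p$
(take $A=E$ and $f=\one_E$).

Fix $0<\delta<1$, take the sets $B_m$ of Lemma~\ref{lem:sets}, and put
\begin{equation}\label{eq:ab}
 a=(1-\delta)^{-1/p},\qquad b=\frac{1-(1-\delta)^{1/p'}}{\delta}.
\end{equation}
These positive numbers satisfy $(1-\delta)a+\delta b=1$ and
$(1-\delta)a^p=1$. Given any test function $f$ and any $A\subseteq E$, define
\[
 A_m=A\setminus B_m,\qquad
 f_m=\bigl(\one_{E\setminus A}+a\one_{A\setminus B_m}
       +b\one_{A\cap B_m}\bigr)f.
\]
The $f_m$ are uniformly bounded test functions. By \eqref{eq:sets} and
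$(1-\delta)a+\delta b=1$, they converge weakly to $f$. By \eqref{eq:sets} and
$(1-\delta)a^p=1$,
\[
 \int_{A_m}f_m^p\dd\mu\longrightarrow\int_Af^p\dd\mu,
 \qquad
 \int_Ef_m^p\dd\mu\longrightarrow\int_Ef^p\dd\mu+\delta b^p\int_Af^p\dd\mu.
\]
Since $E\setminus A_m$ is the disjoint union of $E\setminus A$ and
$A\cap B_m$, \eqref{eq:continuity} and \eqref{eq:sets} give, for each $k$,
\[
 \int_{E\setminus A_m}(T^*f_m)^p\dd\mu
 \ge\int_{E\setminus A_m}(M_kf_m)^p\dd\mu
 \longrightarrow
 \int_{E\setminus A}(M_kf)^p\dd\mu+\delta\int_A(M_kf)^p\dd\mu.
\]
Now apply \eqref{eq:K} to the pair $(f_m,A_m)$. Let $m\to\infty$, and then let
$k\to\infty$ using \eqref{eq:monotone}. The result is
\[
 \int_{E\setminus A}(T^*f)^p\dd\mu+\delta\int_A(T^*f)^p\dd\mu
 +K\int_Af^p\dd\mu
 \le C^p\int_Ef^p\dd\mu+\delta C^pb^p\int_Af^p\dd\mu.
\]
As $T^*f\ge f$, it follows that
\[
 \int_{E\setminus A}(T^*f)^p\dd\mu
 +\bigl(K+\delta(1-C^pb^p)\bigr)\int_Af^p\dd\mu
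 \le C^p\int_Ef^p\dd\mu.
\]
The pair $(f,A)$ was arbitrary, so the maximality of $K$ forces $Cb\ge1$.
Finally, \eqref{eq:ab} shows that $b\to1/p'$ as $\delta\downarrow0$. Hence
$C\ge p'$. \qed

\section{Application to norms of convolution maximal functions}

Apart from the finiteness of its norm, Step~2 uses only two properties of
$T^*$: \eqref{eq:monotone} for test functions, and \eqref{eq:continuity}. It
thus applies to any operator that has them.

\begin{proof}[Proof of Corollary~\ref{cor:convolution}]
We may assume that the norm is finite. Take $E=[0,1]^d$, and replace $T^*f$
and $M_kf$ by $\sup_j|\varphi_{t_j}*f|$ and $\max_{j\le k}|\varphi_{t_j}*f|$.
For a test function $f$ we have $\varphi_{t_j}*f\to f$ in $L^1(\R^d)$, hence
almost everywhere along a subsequence. This gives \eqref{eq:monotone}.

If uniformly bounded test functions $f_m$ converge weakly to $f$, then
$\int_Ef_mg\dd x\to\int_Efg\dd x$ for all $g\in L^1(E)$, since $L^2(E)$ is
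dense in $L^1(E)$. So for each $j$ we have
$\varphi_{t_j}*f_m\to\varphi_{t_j}*f$ pointwise and boundedly, and dominated
convergence gives \eqref{eq:continuity}. Step~2 now shows that the norm is at
least $p'$.
\end{proof}

When $\varphi$ is the normalized indicator of the unit ball, this recovers the
lower bounds for the centered Hardy--Littlewood maximal operator in
\cite[Corollary~1.2]{CHMNW} and for its lacunary version in
\cite[Corollary~1.2]{Madrid}.

\end{document}
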